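# Ballistic spreading and the sharp onset of non-Gaussianity of the 3D second-quantized Schrödinger–Newton soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic simulations suggest that self-gravitating solitons perform a random walk and develop non-Gaussian statistics. We determine the many-body state of the 3D Schrödinger–Newton soliton prepared in a coherent state with $N$ particles on average. With a norm error $O(t/\sqrt N)$, it is a Gaussian state of bounded squeezing, acted on by a Kerr gate and by free center-of-mass motion. The position spreads ballistically, with no diffusive term. At $t\sim N^{1/6}$ the soliton becomes, up to a Gaussian unitary, an explicit four-mode cubic phase state whose Wigner function takes negative values. Its largest overlap with a Gaussian state converges, uniformly over all times, to a function of $t^3/\sqrt N$. This overlap tends to one exactly when $t\ll N^{1/6}$, and to zero exactly when $t\gg N^{1/6}$. The results are proved for the Newton potential without cutoff and for weakly screened potentials.

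## 1. Introduction

Bosons with a long-range attraction form stable three-dimensional solitons, such as boson stars [1]. Non-Gaussianity in these systems has been proposed as a signature of quantized gravity [2]. For quantum computing one needs the stronger property of Wigner negativity [3].

Conti [4] studied the second-quantized Schrödinger–Newton soliton in the positive-P representation. A perturbative calculation gave the position variance $D_Xt+D_{XV}t^2+D_Vt^3/3$, and simulations showed a growing fourth cumulant. That work leaves open when the state stops being Gaussian, which state it becomes, and whether its Wigner function is negative.

General theorems justify the Gaussian (Bogoliubov) approximation with errors that grow exponentially in time [5, 6], and so reach times of order $\log N$. Benedikter, Boccato and Morellini [7] recently obtained an error $O(t/\sqrt N)$ for a homogeneous gas on a torus, with a regular potential, a fixed particle number and a gapped excitation spectrum. They also review time-uniform bounds for condensates that disperse. A soliton does not disperse, and it has four zero modes whose fluctuations grow. Translational zero modes have been treated rigorously for the ground-state energy [8] and for the one-dimensional kink [9].

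More is known for a single Kerr mode. It produces number squeezing after a displacement [10] and can implement a cubic phase gate [11]. Raza *et al* [12] find an Airy-shaped Wigner function, and estimate its onset at a time that is $t\sim N^{1/4}$ in our units. For one-dimensional solitons, the Kerr picture is supported by the Hartree ansatz [13] and by few-photon simulations [14].

Here we treat the full 3D quantum field. We prove a norm approximation valid for $t\ll\sqrt N$ despite the zero modes (Theorem 1). We identify the first non-Gaussian state that appears (Theorem 2). We then find the asymptotic distance from the set of all Gaussian states, for all times (Theorem 3). We also show that the diffusive terms of [4] are absent from the quantum position variance.

## 2. Model and scaling

Bosons of mass $m$ interact through the potential $-G_{\rm N}m^2e^{-r/\Lambda}/r$. Let $N\ge1$ be the mean particle number, and put $\epsilon=N^{-1/2}$. We measure lengths in units of $r_0=\hbar^2/(2G_{\rm N}m^3N)$ and times in units of $2mr_0^2/\hbar$. This is the scaling of [4] with a profile of unit norm. The Hamiltonian is

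$$H=d\Gamma(-\Delta)+\frac1{2N}\iint U(x-y)\,\hat\psi_x^\dagger\hat\psi_y^\dagger\hat\psi_y\hat\psi_x\,dx\,dy,\qquad U(x)=-\frac{e^{-|x|/\sigma}}{|x|}.\tag{1}$$

Here $d\Gamma(A)=\int\hat\psi^\dagger A\hat\psi$ and $\sigma=\Lambda/r_0\in(0,\infty]$. The vacuum is $\Omega$. We write

$$\hat\psi(g)=\int\bar g(x)\hat\psi_x\,dx,\qquad\phi(g)=\hat\psi(g)+\hat\psi^\dagger(g),\qquad W(g)=e^{\hat\psi^\dagger(g)-\hat\psi(g)}.$$

The indices $a,b,c$ run over $0,\dots,3$, and $j$ runs over $1,2,3$. With $T_0=1$ and $T_j=-i\partial_j$, the operators $P_a=d\Gamma(T_a)$ are the particle number $\mathcal N=P_0$ and the momentum. They commute with each other and with $H$.

A pure state is Gaussian if every quadrature $\phi(g)$ has a normal law in it. We measure Gaussianity by

$$\mathcal G(\Psi)=\sup\{|\langle G,\Psi\rangle|:G\text{ is a pure Gaussian state}\}.\tag{2}$$

This quantity is invariant under Gaussian unitaries, and $|\mathcal G(\Psi)-\mathcal G(\Psi')|\le\|\Psi-\Psi'\|$. Every mixture $\varrho$ of Gaussian states obeys $\langle\Psi,\varrho\Psi\rangle\le\mathcal G(\Psi)^2$.

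Throughout, $c$ and $C$ are positive constants independent of $N$ and $t$.

## 3. The self-gravitating soliton and its zero modes

The soliton is a positive radial $H^2$ solution of

$$-\Delta u+(U*u^2)u=-\mu u,\qquad\|u\|=1,\quad\mu>0.\tag{3}$$

By standard elliptic estimates, it lies in every $H^k$ and decays exponentially. Its energy is $E_0=\|\nabla u\|^2+\frac12\langle u^2,U*u^2\rangle$. The linearized operators are

$$L_-=-\Delta+\mu+U*u^2,\qquad L_+=L_-+2K,\qquad K(x,y)=u(x)U(x-y)u(y).$$

Since $u>0$, we have $L_-\ge0$, with kernel spanned by $u$. Also $L_-(x_ju)=-2\partial_ju$.

All results below hold for any bound soliton that satisfies the usual stability conditions [15]:

**(S)** $E_0<0$; the kernel of $L_+$ is spanned by the $\partial_ju$; $L_+$ has exactly one negative eigenvalue, which is simple; and $\langle u,L_+^{-1}u\rangle<0$.

The inverse is taken on radial functions. We define

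$$\chi=-\frac1{4\langle u,L_+^{-1}u\rangle}>0,\qquad w=-2\chi L_+^{-1}u,\qquad\kappa=\tfrac13\|\nabla u\|^2,\tag{4}$$

so that $\langle u,w\rangle=\frac12$.

**Lemma 1.** *A soliton satisfying (S) exists for $\sigma=\infty$ and for all sufficiently large finite $\sigma$. For $\sigma=\infty$, one has $\chi=\mu$ and $\kappa=\mu/9$.*

*Proof.* For $\sigma=\infty$, the energy at unit norm has a positive radial minimizer with $E_0<0$ [16]. The kernel of $L_+$ is spanned by the $\partial_ju$ [17, Theorem 4]. Minimality gives $L_+\ge0$ on $u^\perp$, so there is at most one negative eigenvalue.

Differentiating the family of solutions $\lambda^2u(\lambda x)$ gives $L_+(2u+x\cdot\nabla u)=-2\mu u$. Hence $\langle u,L_+^{-1}u\rangle=-1/(4\mu)$. This proves (S) and $\chi=\mu$. The virial identity gives $\|\nabla u\|^2=\mu/3$.

Screening changes $U$ by at most $1/\sigma$ in the supremum norm. The linearization of (3) is $(v,\nu)\mapsto(L_+v+\nu u,2\langle u,v\rangle)$, which is invertible from $H^2_{\rm rad}\times\mathbb R$ to $L^2_{\rm rad}\times\mathbb R$. The implicit function theorem gives a nearby solution for large $\sigma$, and $L_\pm$ change by small bounded operators.

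The new $u$ is therefore still the ground state of $L_-$, so it is positive. The three eigenvalues of $L_+$ near zero are accounted for by the $\partial_ju$. The other conditions in (S) are open. ∎

The zero modes define the quadratures

$$p_a=\phi(T_au),\qquad q_0=\phi(-iw),\qquad q_j=\phi(x_ju).\tag{5}$$

They form four canonical pairs, with $[q_a,p_b]=i\delta_{ab}$. This follows from $[\phi(g),\phi(g')]=2i\,{\rm Im}\langle g,g'\rangle$. The $p_a$ describe number and momentum fluctuations. The variables $-\epsilon q_0$ and $\epsilon q_j$ are the phase and position of soliton perturbation theory. We write $\mathbf p=(p_1,p_2,p_3)$.

## 4. Quantum effects on the 3D soliton

Let $W=W(\sqrt Nu)$. In the frame rotating with the soliton, the state is

$$\Psi_N(t)=e^{-it\mathcal L}W\Omega,\qquad\mathcal L=H+\mu\mathcal N-N(E_0+\mu).$$

The change of frame is a Gaussian unitary. Substituting $W^\dagger\hat\psi_xW=\hat\psi_x+\sqrt Nu(x)$ and using (3), we find

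$$W^\dagger\mathcal LW=\mathbb H+\epsilon\,\mathbb H_3+\epsilon^2\,\mathbb H_4,\tag{6}$$

where

$$\mathbb H=d\Gamma(L_-+K)+\tfrac12\iint K(x,y)(\hat\psi_x^\dagger\hat\psi_y^\dagger+\hat\psi_x\hat\psi_y),$$

$$\mathbb H_3=\iint U(x-y)u(y)\,\hat\psi_x^\dagger(\hat\psi_y^\dagger+\hat\psi_y)\hat\psi_x,\qquad\mathbb H_4=\tfrac12\iint U(x-y)\,\hat\psi_x^\dagger\hat\psi_y^\dagger\hat\psi_y\hat\psi_x.$$

Under the Bogoliubov Hamiltonian $\mathbb H$, the zero modes make the number of excitations grow like $t^2$. We remove this growth by subtracting a function of the exactly conserved quantities, an idea that goes back to Lipkin [18]. Define

$$f(p)=-\chi p_0^2+|\mathbf p|^2,\qquad\Pi_0=\epsilon(\mathcal N-N),\qquad\Pi_j=\epsilon P_j.$$

Then $\pi_a:=W^\dagger\Pi_aW=p_a+\epsilon P_a$. We set

$$\mathbb K=\mathbb H-f(p),\qquad\Phi(t)=e^{-it\mathbb K}\Omega.$$

Let $\mathcal T=d\Gamma(1-\Delta)$. Let $\mathcal D$ be the space of vectors for which all the norms $\|(\mathcal N+1)^k(\mathcal T+1)\Phi\|$, $k\ge0$, are finite.

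**Lemma 2.** *The group $e^{-it\mathbb K}$ commutes with all $q_a$ and $p_a$. Each norm of the Gaussian state $\Phi(t)$ in $\mathcal D$ is bounded uniformly in $t$.*

The proof and the operator bounds used below are in Appendix A.

**Theorem 1.** *For all $N\ge1$ and $t\ge0$,*

$$\Big\|\Psi_N(t)-\exp\Big[\frac{it}N\big(\chi(\mathcal N-N)^2-|\mathbf P|^2\big)\Big]W\Phi(t)\Big\|\le\frac{Ct}{\sqrt N}.\tag{7}$$

*Proof.* The exponential in (7) is $e^{-itf(\Pi)}$, which commutes with $\mathcal L$. By (6),

$$\frac d{dt}\,e^{it\mathcal L}e^{-itf(\Pi)}W\Phi(t)=ie^{it\mathcal L}e^{-itf(\Pi)}W\big[\epsilon\mathbb H_3+\epsilon^2\mathbb H_4+f(p)-f(\pi)\big]\Phi(t).$$

Every term of $f(p)-f(\pi)$ contains a factor $\epsilon$. By Lemma 2 and Appendix A.1, the right side has norm at most $C\epsilon$. Integration gives (7). ∎

The first non-Gaussian effect is described by a cubic phase state [19] of the four collective modes:

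$$\Omega_s=e^{is\Theta(p)}\Omega,\qquad\Theta(p)=\tfrac83\chi^3p_0^3+8\chi\kappa\,p_0|\mathbf p|^2.\tag{8}$$

**Theorem 2.** *For all $N\ge1$ and $t\ge0$, with $s=t^3/\sqrt N$,*

$$\big\|\Psi_N(t)-We^{-it\mathbb H}\,\Omega_s\big\|\le C\Big(\frac{t+t^2}{\sqrt N}+\frac{t^5}N\Big).\tag{9}$$

*Proof.* We may assume $\delta:=\epsilon t^2\le1$, since otherwise (9) is trivial. Let $h=tf(p)-\epsilon t^3\Theta(p)$. Its derivatives are

$$h_b:=\frac{\partial h}{\partial p_b}=t(z_b-\delta\,\partial_b\Theta),\qquad z=\nabla f=(-2\chi p_0,2\mathbf p).$$

The $p_b$ commute, so $e^{ih}\hat\psi_xe^{-ih}=\hat\psi_x-i\sum_bh_b\,(T_bu)(x)$ exactly. With $c_{abc}=\langle u,T_aT_bT_cu\rangle$, this gives

$$e^{ih}P_ae^{-ih}=P_a+i\sum_b\big[h_b\,\hat\psi(T_aT_bu)-\hat\psi^\dagger(T_aT_bu)\,h_b\big]+\sum_{b,c}c_{abc}h_bh_c.$$

Therefore

$$e^{ih}\pi_ae^{-ih}=p_a+\delta\sum_{b,c}c_{abc}z_bz_c+R_a.$$

Here $R_a$ is $\epsilon P_a$ plus a polynomial of fixed degree in the field operators, with coefficients $O(\epsilon+\epsilon t+\delta^2)$.

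Since $u$ is radial,

$$\sum_{a,b,c}c_{abc}z_az_bz_c=z_0^3+3\kappa z_0|\mathbf z|^2=-3\Theta(p).$$

Inserting these expressions into the quadratic function $f$, we obtain

$$e^{ih}f(\pi)e^{-ih}=f(p)-3\delta\,\Theta(p)+R=\partial_th+R.$$

By Appendix A.1, $\|R\Phi\|\le C(\epsilon+\epsilon t+\epsilon^2t^4)$ for $\Phi$ in a bounded subset of $\mathcal D$. For such a fixed $\Phi$, we differentiate $e^{itf(\pi)}e^{-ih}\Phi$ in $t$ and integrate. The result is

$$\|e^{-itf(\pi)}\Phi-e^{-itf(p)}e^{is\Theta(p)}\Phi\|\le C(\epsilon t+\epsilon t^2+\epsilon^2t^5).$$

Now take $\Phi=\Phi(t)$. By Lemma 2, $e^{-itf(p)}e^{is\Theta(p)}\Phi(t)=e^{-it\mathbb H}\Omega_s$. Theorem 1 completes the proof. ∎

For fixed $s$, the error in (9) is $O(N^{-1/6})$.

For the Newton potential, the cubic phase depends on the soliton only through its frequency $\mu$. The variables $\xi_0=p_0$ and $\xi_j=p_j/\sqrt\kappa$ have unit variance in the vacuum, and Lemma 1 gives

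$$s\,\Theta=\frac83\,\frac{(\mu t)^3}{\sqrt N}\Big(\xi_0^3+\frac1{27}\,\xi_0|\boldsymbol\xi|^2\Big).\tag{10}$$

The second term couples the particle number to the motion of the soliton. It has no counterpart in a single Kerr mode.

## 5. Quantum spreading of the soliton parameters

Let $X_j=d\Gamma(x_j)/N$ and $V_j=2P_j/N$. Galilean invariance gives

$$e^{itH}d\Gamma(x_j)e^{-itH}=d\Gamma(x_j+2tT_j).\tag{11}$$

If $\langle u,Au\rangle=0$, then $\|d\Gamma(A)W\Omega\|^2=N\|Au\|^2$. Hence, for every $N$ and $t$,

$$\langle X_j^2\rangle=\frac{\|x_ju\|^2+4\kappa t^2}N,\qquad\langle V_j^2\rangle=\frac{4\kappa}N.\tag{12}$$

The center of mass includes any emitted particles, so we also consider the variables (5), which probe the soliton core. Lemma 2 gives

$$e^{it\mathbb H}q_ae^{-it\mathbb H}=q_a+t\,\partial_af(p).\tag{13}$$

Let $t=o(N^{1/6})$. By Theorem 2, the laws of the core position $\epsilon q_j$ and the phase $-\epsilon q_0$ are within $o(1)$ in total variation of centered normal laws. The variances of these normal laws are

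$$\frac{\|x_ju\|^2+4\kappa t^2}N\qquad\text{and}\qquad\frac{\|w\|^2+4\chi^2t^2}N.$$

Ballistic laws of this kind are well known for optical solitons [20] and trapped condensates [21]. They exclude the terms $D_Xt$ and $D_Vt^3/3$ of [4], which are also of order $1/N$.

The difference can be traced to the noise. In the notation of [4, Appendix A], the density $\psi^+\psi$ is driven by a complex noise proportional to

$$C*\big[(\xi-\xi^+)+i(\xi+\xi^+)\big].$$

Its real and imaginary parts are independent and have equal covariance, so they cancel in its mean square. The projection used in [4] keeps only the real part. The resulting random walk describes the real parts of positive-P trajectories, whereas quantum moments require the full complex variables.

## 6. Non-Gaussian statistics

Define the canonical pairs

$$\tilde p_a=p_a-2\sqrt N\delta_{a0},\qquad\tilde q_a=q_a-t\,\partial_af(\tilde p).$$

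They are linear in the field, so each is a homodyne observable. By (13), their statistics in $We^{-it\mathbb H}\Omega_s$ are those of $(q,p)$ in $\Omega_s$. Let $\gamma(p)$ be the vacuum density of $p$, which is centered normal with covariance ${\rm diag}(1,\kappa,\kappa,\kappa)$.

**Corollary.** *Fix $s>0$ and let $t=s^{1/3}N^{1/6}$. The Wigner function of $(\tilde q,\tilde p)$ in $\Psi_N(t)$ converges uniformly, at rate $O(N^{-1/6})$, to the Wigner function $\mathcal W_s$ of $(q,p)$ in $\Omega_s$. With $b=2\chi^3s$ and $\nu=\|w\|^2$,*

$$\int\mathcal W_s\,dq_1dq_2dq_3=\gamma(p)\,A\big(q_0+s\,\partial_0\Theta(p)\big),\tag{14}$$

$$A(x)=b^{-1/3}\exp\Big(\frac{\nu x}{2b}+\frac{\nu^3}{12b^2}\Big)\,{\rm Ai}\Big[b^{-1/3}\Big(x+\frac{\nu^2}{4b}\Big)\Big].$$

*In particular, for large $N$ the minimum of the Wigner function lies below a negative constant that depends on $s$ but not on $N$.*

*Proof.* A value of the Wigner function is $\pi^{-4}$ times the expectation of a displaced parity operator. Uniform convergence therefore follows from (9).

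To compute the marginal, write $e^{i(kq_0+l\cdot p)}=e^{ikq_0/2}e^{il\cdot p}e^{ikq_0/2}$. Moving $e^{\pm is\Theta}$ through the outer factors produces the difference

$$\Theta(p_0+k/2,\mathbf p)-\Theta(p_0-k/2,\mathbf p)=k\,\partial_0\Theta+\tfrac23\chi^3k^3.$$

For bounded $F$, we have

$$\langle\Omega,e^{ikq_0/2}F(p)e^{ikq_0/2}\Omega\rangle=e^{-\nu k^2/2}\int F\gamma\,dp.$$

It suffices to check this for $F=e^{il\cdot p}$, using $\langle\Omega,e^{i\phi(g)}\Omega\rangle=e^{-\|g\|^2/2}$. Thus

$$\langle\Omega_s,e^{i(kq_0+l\cdot p)}\Omega_s\rangle=e^{-\nu k^2/2-ibk^3/3}\int e^{il\cdot p-iks\,\partial_0\Theta(p)}\gamma(p)\,dp.\tag{15}$$

Fourier inversion gives (14). The Airy function changes sign, so $\mathcal W_s$ takes negative values. ∎

A classical ensemble of coherent solitons with random parameters has a nonnegative Wigner function, so it cannot reproduce this state.

Setting $l=0$ in (15) gives the limiting characteristic function of the single quadrature $\tilde q_0$:

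$$e^{-\nu k^2/2-ibk^3/3}\,(1+16i\chi^3sk)^{-1/2}\,(1+16i\chi\kappa^2sk)^{-3/2}.$$

The indicator used in [2, 4] is the fourth cumulant. For this limit law it equals

$$48\,(8s)^4(\chi^{12}+3\chi^4\kappa^8),\qquad s^4=t^{12}/N^2.$$

Our main result has no restriction on the time. Put $\mathcal G_*(s)=\mathcal G(\Omega_s)$.

**Theorem 3.** *The function $\mathcal G_*$ is continuous and $\mathcal G_*(0)=1$. For $s>0$, it satisfies $0<\mathcal G_*(s)<1$ and $\mathcal G_*(s)\le Cs^{-1/18}$. Moreover,*

$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \Big|\mathcal G\big(\Psi_N(t)\big)-\mathcal G_*\big(t^3/\sqrt N\big)\Big|=0.\tag{16}$$

*Consequently, for any sequence of times $t_N\ge0$:*

- *$\mathcal G(\Psi_N(t_N))\to1$ if and only if $t_N/N^{1/6}\to0$;*
- *$\mathcal G(\Psi_N(t_N))\to0$ if and only if $t_N/N^{1/6}\to\infty$.*

*Proof.* Continuity follows from that of $s\mapsto\Omega_s$. Positivity holds because coherent states span a dense subspace. If $\mathcal G_*(s)=1$, then $\Omega_s$ is a norm limit of Gaussian states, so $\mathcal W_s\ge0$. By the Corollary, this forces $s=0$.

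Appendix B proves two further estimates:

$$\mathcal G(\Psi_N(t))\le C\Big(\frac{N^{1/6}}t+\frac t{N^{1/3}}\Big)^{1/6}\qquad\text{for }t\ge1,\tag{17}$$

$$\mathcal G(\Psi_N(t_N))\to0\qquad\text{if }t_N/N^{1/4}\to\infty.\tag{18}$$

Take $t=s^{1/3}N^{1/6}$ in (9) and (17), and let $N\to\infty$. This gives $\mathcal G_*(s)\le Cs^{-1/18}$.

To prove (16), take any sequence $t_N$ and put $s_N=t_N^3/\sqrt N$. After passing to a subsequence, either $s_N$ is bounded or $s_N\to\infty$. In the first case, (9) shows that the difference in (16) tends to zero.

In the second case, $\mathcal G_*(s_N)\to0$. Also $\mathcal G(\Psi_N(t_N))\to0$, by (17) where $t_N\le N^{7/24}$ and by (18) where $t_N>N^{7/24}$. The two equivalences follow from (16) and the properties of $\mathcal G_*$. ∎

The Bogoliubov approximation $We^{-it\mathbb H}\Omega$ is therefore valid in norm exactly for $t=o(N^{1/6})$. No other Gaussian ansatz lasts longer, and for large $N$ the state never returns close to a Gaussian one.

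## 7. Summary

We determined the state of a coherent Schrödinger–Newton soliton for $t\ll\sqrt N$, and its asymptotic distance from Gaussian states for all times. The position spreads ballistically. Non-Gaussianity is governed by the single parameter $t^3/\sqrt N$, and first appears as a cubic phase state with Wigner negativity. For the Newton potential, the onset time in physical units is of order $\hbar^3/(G_{\rm N}^2m^5N^{11/6})$.

For short screening lengths the results are conditional on (S), which we have not verified there. Particle loss is not included. The form of the state for $t\gtrsim\sqrt N$ is not determined here.

## Appendix A. Estimates for the fluctuations

### A.1. Operator bounds

The operators $\mathcal N$, $\hat\psi(g)$ and $\hat\psi^\dagger(g)$, with $g$ a derivative of $u$ of any order, map $\mathcal D$ continuously into itself. A product of such operators with at most two factors $P_j$ is continuous from $\mathcal D$ to Fock space. To see this, commute the $P_j$ to the right, which only differentiates the functions $g$, and use $|\mathbf P|^2\le\mathcal N\mathcal T$.

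Hardy's inequality gives $\sup_x\|U(x-\cdot)u\|\le2\|\nabla u\|$. For any pair of particles it also gives $\|U(x_1-x_2)\Phi\|\le2\|\nabla_{x_1}\Phi\|$. Hence $K$ is Hilbert–Schmidt, and

$$\|\mathbb H_3\Phi\|\le C\|(\mathcal N+1)^{3/2}\Phi\|,\qquad\|\mathbb H_4\Phi\|\le\|\mathcal N^{3/2}\mathcal T^{1/2}\Phi\|.$$

The unitaries $W$ and $e^{ih(p)}$, for a real polynomial $h$, preserve $\mathcal D$. Indeed, they act only on the four modes spanned by $u$ and the $\partial_ju$, where they preserve Schwartz functions. Moreover, $\mathcal T$ is the sum of an operator on the remaining modes and a term $d\Gamma(B)$ with $B$ bounded. This justifies the differentiations in Section 4.

### A.2. Proof of Lemma 2

Let $A_\pm$ be real symmetric operators that differ from $-\Delta$ by bounded operators, with $A_+-A_-$ Hilbert–Schmidt. Define

$$\mathbb Q(A_+,A_-)=d\Gamma(\mathsf h)+\tfrac12\iint\mathsf k(x,y)(\hat\psi_x^\dagger\hat\psi_y^\dagger+\hat\psi_x\hat\psi_y),\qquad\mathsf h\pm\mathsf k=A_\pm.$$

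We use two standard facts [22, 23]. First, $\mathbb Q$ is essentially self-adjoint on $\mathcal D$. It generates the Bogoliubov transformations determined by

$$i[\mathbb Q,\phi(g_1+ig_2)]=\phi(iA_-g_1-A_+g_2),\qquad g_1,g_2\text{ real}.\tag{A.1}$$

Second, every Bogoliubov unitary $\mathcal U$ satisfies

$$\|(\mathcal N+1)^k\,\mathcal U\,(\mathcal N+1)^{-k}\|\le C_k\big(1+\langle\mathcal U\Omega,\mathcal N\mathcal U\Omega\rangle\big)^k.\tag{A.2}$$

*Conserved quadratures.* Up to an additive constant, $\mathbb K=\mathbb Q(\tilde L_+,\tilde L_-)$, where

$$\tilde L_+=L_++4\chi|u\rangle\langle u|,\qquad\tilde L_-=L_--4\sum_j|\partial_ju\rangle\langle\partial_ju|.$$

We have $L_+w=-2\chi u$ and $L_-(x_ju)=-2\partial_ju$, with $\langle u,w\rangle=\frac12$ and $\langle\partial_ju,x_ju\rangle=-\frac12$. Together with the known kernels of $L_\pm$, these identities give

$$\ker\tilde L_+={\rm span}\{w,\partial_ju\},\qquad\ker\tilde L_-={\rm span}\{u,x_ju\}.\tag{A.3}$$

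By (A.1), $e^{-it\mathbb K}$ commutes with all $q_a$ and $p_a$.

*Positivity.* If $v\perp u$, then $\langle v,L_+w\rangle=0$, while $\langle w,L_+w\rangle=-\chi<0$. Since $L_+$ has only one negative direction, $\langle v,L_+v\rangle\ge0$. The operator $\tilde L_+$ annihilates $w$ and has the same quadratic form as $L_+$ on the complementary subspace $u^\perp$. Hence $\tilde L_+\ge0$.

Likewise, $\tilde L_-$ annihilates the $x_ju$ and has the same form as $L_-$ on the complementary subspace $\{\partial_ju\}^\perp$. Hence $\tilde L_-\ge0$.

Now consider $\mathbb A=\mathbb K+\sum_a(p_a^2+q_a^2)$. Up to a constant, it equals $\mathbb Q(A_+,A_-)$ with

$$A_+=\tilde L_++4|u\rangle\langle u|+4\sum_j|x_ju\rangle\langle x_ju|,\qquad A_-=\tilde L_-+4|w\rangle\langle w|+4\sum_j|\partial_ju\rangle\langle\partial_ju|.$$

A null vector of $A_\pm$ would lie in one of the spaces (A.3) and be orthogonal to the other. The pairing between these spaces is nondegenerate, so there is no such vector. The essential spectrum of $A_\pm$ is $[\mu,\infty)$. Therefore $A_\pm\ge2c$ for some $c>0$.

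Define $\mathsf h\pm\mathsf k=A_\pm-c$. Then $\mathsf h\ge c$ and $\pm\mathsf k\le\mathsf h$, so $\mathsf k\mathsf h^{-1}\mathsf k\le\mathsf h$. Take a real orthonormal basis $(e_n)$ of $H^1$ functions, and put $B_n=\hat\psi(\mathsf h^{1/2}e_n)+\hat\psi^\dagger(\mathsf k\mathsf h^{-1/2}e_n)$. Expanding gives

$$0\le\sum_nB_n^\dagger B_n\le2\,\mathbb Q(A_+-c,A_--c)+{\rm tr}(\mathsf k\mathsf h^{-1}\mathsf k).$$

The trace is finite, so $\mathbb A\ge c\,\mathcal N-C$.

*Uniform bounds.* The operator $\mathbb K-\mathcal T$ is bounded relative to $\mathcal N+1$ and changes the particle number by at most two. Therefore

$$\|(\mathcal N+1)^k\mathcal T\Phi(t)\|\le\|(\mathcal N+1)^ke^{-it\mathbb K}\,\mathbb K\Omega\|+C_k\|(\mathcal N+1)^{k+1}\Phi(t)\|.\tag{A.4}$$

The vector $\mathbb K\Omega$ contains at most two particles. By (A.2), the right side is finite, so $\Phi(t)\in\mathcal D$.

The expectation of $\mathbb A$ in $\Phi(t)$ is constant, so $\langle\Phi(t),\mathcal N\Phi(t)\rangle\le C$ for all $t$. A second use of (A.2) makes (A.4) uniform in $t$. ∎

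## Appendix B. Overlap with Gaussian states

### B.1. Bounds for an arbitrary Gaussian state

A pure Gaussian state $G$ is $W(\alpha)$ applied to a product of squeezed vacua in orthonormal modes, with square-summable squeezing parameters $r_k\ge0$ (see [22, 24]). Put

$$\Sigma=\sum_k\sinh^22r_k,\qquad\lambda=\sup_ke^{2r_k}\le1+2\sqrt\Sigma,\qquad\bar n=\langle G,\mathcal NG\rangle\le\|\alpha\|^2+\Sigma.$$

Every $\phi(g)$ with $\|g\|=1$ has variance at most $\lambda$ in $G$. For a one-particle unitary $V$ with second quantization $\Gamma(V)$, and for real $\theta$,

$$|\langle G,\Gamma(V)G\rangle|\le e^{-\|\alpha-V\alpha\|^2/(2\lambda)},\qquad|\langle G,e^{i\theta\mathcal N}G\rangle|\le(1+\Sigma\sin^2\theta)^{-1/4}.\tag{B.1}$$

For the first bound, measure the normalized quadrature along $\alpha-V\alpha$ in both states. The two normal densities $\rho_1,\rho_2$ have variances at most $\lambda$ and means $2\|\alpha-V\alpha\|$ apart. The overlap is at most $\int\sqrt{\rho_1\rho_2}$, which gives the claim.

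For the second bound, the overlap factorizes over the modes. Integrating the product of the two Gaussian Wigner functions bounds the $k$th factor by $(1+\sinh^22r_k\sin^2\theta)^{-1/4}$.

We also use Esseen's inequality [25]. For a real random variable $Y$, any real $y$ and any $L>0$,

$${\rm Prob}(|Y-y|\le L)\le CL\int_0^{1/L}|\mathbb E\,e^{i\theta Y}|\,d\theta.\tag{B.2}$$

A squeezed state with $n$ particles on average has number uncertainty at least of order $n^{1/3}$ [26]. We need a multimode version that controls overlaps.

**Lemma 3.** *If a unit vector $\Psi$ satisfies $\|(\mathcal N-M)\Psi\|\le D$ with $M,D\ge1$, then $\mathcal G(\Psi)\le C(D/M^{1/3})^{1/6}$.*

*Proof.* For $L\ge1$, let $\mathsf P$ be the probability that $|\mathcal N-M|\le L$ in a Gaussian state $G$. We claim that

$$\mathsf P\le C(L/M^{1/3})^{3/7}.\tag{B.3}$$

We may assume $L\le M/2$. Markov's inequality gives $\mathsf P\le2\bar n/M$, which settles the case $\bar n\le1$.

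For $\bar n\ge1$, put $y=\max(\Sigma,\|\alpha\|^2/\lambda)$. Then $\bar n\le2y+2y^{3/2}$, so $y\ge c\,\bar n^{2/3}$. The two bounds (B.1), with $V=e^{i\theta}$, give

$$|\langle G,e^{i\theta\mathcal N}G\rangle|\le(1+c\,\bar n^{2/3}\theta^2)^{-1/4}\qquad(|\theta|\le1).$$

By (B.2), $\mathsf P\le CL^{1/2}\bar n^{-1/6}$. The geometric mean of this bound and the Markov bound, with weights $6/7$ and $1/7$, is (B.3).

Splitting $\Psi$ according to whether $|\mathcal N-M|\le L$, we get

$$|\langle G,\Psi\rangle|\le D/L+C(L/M^{1/3})^{3/14}.$$

We may assume $d=D/M^{1/3}\le1$. The choice $L=Dd^{-1/6}$ proves the lemma. ∎

### B.2. Intermediate times: proof of (17)

We show that a displacement makes the approximating state in (7) strongly number-squeezed. For a single mode, this is the effect found in [10].

Fix $t\ge1$. Put $\Xi=W\Phi(t)$, $Y=\phi(-iu)$ and $F=f(\Pi)=\sum_am_a\Pi_a^2$, where $m_0=-\chi$ and $m_j=1$. From $i[\Pi_a,\phi(g)]=\epsilon\,\phi(iT_ag)$ we obtain

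$$i[F,\phi(g)]=\sum_am_a\big(2\epsilon\,\phi(iT_ag)\,\Pi_a+i\epsilon^2\phi(T_a^2g)\big).\tag{B.4}$$

We have $W^\dagger YW=Y$ and $W^\dagger\phi(T_au)W=p_a+2\sqrt N\delta_{a0}$. Lemma 2 then gives

$$\|Y\Xi\|\le C,\qquad\|(i[F,Y]+4\chi\Pi_0)\Xi\|\le C\epsilon.$$

Applying (B.4) twice shows that $[F,[F,Y]]$ is a finite sum of terms $O(\epsilon^2)\,\phi(g)\,\mathsf m(\Pi)$. Here $g$ is a multiple of a derivative of $u$, and $\mathsf m$ is a monomial of degree at most two. Since $F$ commutes with $\mathcal N$ and $\Pi$, for every $\tau$,

$$\|\phi(g)\,\mathsf m(\Pi)e^{-i\tau F}\Xi\|\le C\|(\mathcal N+1)^{1/2}W\,\mathsf m(\pi)\Phi(t)\|\le C\sqrt N.$$

Apply Taylor's formula with second-order remainder to $\tau\mapsto e^{i\tau F}Ye^{-i\tau F}\Xi$. The formula holds on $\bigcap_kD(\mathcal T^k)$ and extends to $\mathcal D$ by continuity. It yields

$$\|(Y+4\chi t\,\Pi_0)e^{-itF}\Xi\|\le C(1+\epsilon t^2).$$

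Let $\beta=-i\sqrt Nu/(4\chi t)$ and $M=N+\|\beta\|^2$. Then

$$W(\beta)^\dagger(\mathcal N-M)W(\beta)=\frac{\sqrt N}{4\chi t}\,(Y+4\chi t\,\Pi_0).$$

Thus $W(\beta)e^{-itF}\Xi$ satisfies the hypothesis of Lemma 3 with $D=C(\sqrt N/t+t)$ and $M\ge N$. Displacements do not change $\mathcal G$, so (17) holds for $e^{-itF}\Xi$.

For $t\le N^{1/3}$, the error in (7) is absorbed in the right side of (17). For larger $t$, (17) is trivial. ∎

### B.3. Late times: proof of (18)

This argument uses only conservation laws. They force any Gaussian state that overlaps $\Psi_N(t)$ to be dilute, while the negative energy keeps $\Psi_N(t)$ bound.

Write $t=t_N$ and $\Psi=\Psi_N(t)$. Suppose that, along a subsequence, there are Gaussian states with $|\langle G,\Psi\rangle|\ge\eta>0$. Constants may now depend on $\eta$. By (6), (11) and conservation of $\mathcal N$ and $H$,

$$\|(\mathcal N-N)\Psi\|+\|d\Gamma(x_1-2tT_1)\Psi\|+\|(H-NE_0)\Psi\|\le C\sqrt N.\tag{B.5}$$

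*Step 1: $G$ is dilute.* Let $Y$ be either of the first two operators in (B.5). For $L=2C\sqrt N/\eta$, the part of $\Psi$ with $|Y|>L$ has norm at most $\eta/2$. Hence $|Y|\le L$ has probability at least $\eta^2/4$ in $G$. By (B.2), there is a $\theta$ with

$$c\epsilon\le\theta\le C\epsilon,\qquad|\langle G,e^{i\theta Y}G\rangle|\ge c.\tag{B.6}$$

For $Y=\mathcal N-N$, (B.1) and (B.6) give $\Sigma\le CN$, and so $\lambda\le C\sqrt N$. If $\alpha\ne0$, put $\phi=\phi(\alpha/\|\alpha\|)$. Then

$$2\|\alpha\|\eta\le\|(\phi-2\|\alpha\|)G\|+\|\phi\Psi\|\le C\sqrt N.$$

Thus $\|\alpha\|^2\le CN$ and $\bar n\le CN$.

For $Y=d\Gamma(x_1-2tT_1)$, we have $e^{i\theta Y}=\Gamma(V)$. Here $V$ is a translation by $d=2t\theta$ along the first axis, followed by multiplication by a function of modulus one. Now (B.1) and (B.6) give $\|\alpha-V\alpha\|\le CN^{1/4}$.

Since $t\gg N^{1/4}$, the integer $n=\lceil1/d\rceil$ is $o(N^{1/4})$. Hence $\|\alpha-V^n\alpha\|=o(\sqrt N)$, and $V^n$ translates by a distance of at least one.

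Let $B$ be any axis-parallel cube of side at most one. Its translates by multiples of $nd$ are disjoint. For each fixed $J$, therefore,

$$\|\alpha\|_{L^2(B)}\le\min_{1\le k\le J}\|V^{kn}\alpha\|_{L^2(B)}+J\,o(\sqrt N)\le\frac{\|\alpha\|}{\sqrt J}+J\,o(\sqrt N).$$

Since $J$ is arbitrary,

$$\sup_B\|\alpha\|_{L^2(B)}^2=o(N).\tag{B.7}$$

*Step 2: $\Psi$ contains many close pairs.* Let $\delta=\min(\frac12,|E_0|/8)$. Choose an even function $0\le v\in C_c^\infty$ with $-U\le v+\delta+\delta/(4|x|^2)$. In the rest of the proof, $x_i$ and $x_l$ denote particle positions. Put

$$\mathcal V=N^{-2}\sum_{i<l}v(x_i-x_l).$$

On the sectors $\mathcal N\le2N$, we have $0\le\mathcal V\le C$ and $\sum_i|\nabla_i\mathcal V|^2\le C/N$. On the same sectors, Hardy's inequality gives

$$H\ge\tfrac12d\Gamma(-\Delta)-2\delta N-N\mathcal V.\tag{B.8}$$

Let $\Psi'$ be the projection of $\Psi$ onto these sectors. By (B.5) and (B.8), $\Psi'=\Psi+o(1)$, and its kinetic energy is at most $CN$.

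Let $Z=\zeta(\mathcal V)$, where $\zeta$ is smooth, equals $1$ on $[0,\delta]$ and vanishes on $[2\delta,\infty)$. By (B.8) and integration by parts,

$$\tfrac12|E_0|N\|Z\Psi'\|^2\le\langle Z\Psi',(H-NE_0)Z\Psi'\rangle={\rm Re}\langle Z^2\Psi',(H-NE_0)\Psi'\rangle+\sum_i\|(\nabla_iZ)\Psi'\|^2.$$

The right side is at most $C\sqrt N$, so $Z\Psi'\to0$. Therefore

$$\Psi=\mathcal V\,\Upsilon+o(1),\qquad\Upsilon=\mathcal V^{-1}(1-Z)\Psi'.\tag{B.9}$$

The vector $\Upsilon$ lies in the sectors $\mathcal N\le2N$. It has norm at most $C$ and kinetic energy at most $CN$.

*Step 3: the overlap vanishes.* Tile space with cubes $B_k$ of side $\ell\le1$. Let $\mathsf p$ be the projection onto functions that are constant on each cube. Let $v_\ell(x,y)$ be the average of $v(x-y)$ over the pair of cubes containing $x$ and $y$. Define

$$\mathcal V_\ell=N^{-2}\sum_{i<l}v_\ell(x_i,x_l)\,\mathsf p_i\mathsf p_l\ \ge0.$$

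We have $|v(x-y)-v_\ell(x,y)|\le C\ell$, and Poincaré's inequality gives $\|(1-\mathsf p)g\|\le\ell\|\nabla g\|$. Bose symmetry and the kinetic energy bound then imply

$$\|(\mathcal V-\mathcal V_\ell)\Upsilon\|\le C\ell.\tag{B.10}$$

Let $\hat n_k$ count the particles in the mode proportional to the indicator of $B_k$. Since $v$ has compact support, $\mathcal V_\ell\le C_\ell N^{-2}\sum_k\hat n_k^2$.

Put $\nu_k=\langle G,\hat n_kG\rangle$. Wick's theorem gives $\langle G,\hat n_k^2G\rangle\le3\nu_k^2+2\nu_k$. By Step 1,

$$\sum_k\nu_k\le\bar n\le CN,\qquad\sup_k\nu_k\le\sup_k\|\alpha\|_{L^2(B_k)}^2+\lambda=o(N).$$

Hence $\langle G,\mathcal V_\ell G\rangle\to0$ for fixed $\ell$. By the Cauchy–Schwarz inequality,

$$|\langle G,\mathcal V_\ell\Upsilon\rangle|^2\le\langle G,\mathcal V_\ell G\rangle\,\langle\Upsilon,\mathcal V_\ell\Upsilon\rangle\to0.$$

With (B.9) and (B.10), this gives $\eta\le C\ell$ for every $\ell\in(0,1]$, a contradiction. ∎
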